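\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em,itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PP}{\mathcal P}
\newcommand{\word}[1]{\mathsf{#1}}
\newcommand{\eps}{\varepsilon}
\title{Optimal Local and Mean Radius Ratios of Compact Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zhang recently proved, with computer assistance, that in a nonuniform triangulated disk packing the ratio of the smallest to the largest radius is at most $s=0.651050\ldots$, the value for packing~53 of Fernique, Hashemi, and Sizova. We strengthen this theorem in two ways, keeping the sharp constant and the uniqueness. First, it suffices to compare disks in a common flower, that is, at distance at most two in the tangency graph. The value $s$ is isolated for this local ratio, the radii need no upper bound, and distance two cannot be replaced by distance one. Second, in every nonuniform doubly periodic triangulated packing, the geometric mean of the radii of degree below six is at most $s$ times that of the radii of degree above six, each disk being weighted by the deviation of its degree from six. Both results come from a convexity inequality for the angles of a single triangle. No computer search is used.
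\end{abstract}

\section{Introduction}
A disk packing $\PP$ is \emph{triangulated}, or \emph{compact}, if the segments between centers of tangent disks form a locally finite triangulation of the plane. It is \emph{nonuniform} if it has two disks of different sizes. We write $V$ for its vertex set, and $r_v$ and $d(v)$ for the radius and the degree at $v\in V$. The question of how close the ratio $q(\PP)=\inf_v r_v/\sup_v r_v$ of a nonuniform triangulated packing can be to $1$ goes back to the work of Fejes T\'oth~\cite{ft} on dense packings of nearly equal disks.

Fejes T\'oth's example has two sizes and ratio $0.63755\ldots$, which is optimal for two sizes by Kennedy's classification~\cite{kennedy}. Packing~53 in the three-size classification of Fernique, Hashemi, and Sizova~\cite{fhs} does better. Its radii are
\[
s=0.6510501858\ldots,\qquad r=0.8343060428\ldots,\qquad 1.
\]
Searches with four and five sizes found no improvement~\cite[Section~4]{fernique}. Connelly and Pierre~\cite{cp} and Connelly and Zhang~\cite{cz} conjectured that packing~53 is optimal, and Zhang~\cite{zhang} proved this. He showed by interval arithmetic that every nonuniform triangulated packing with $q(\PP)\ge0.65105$ is similar to packing~53.

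That theorem produces two disks of sufficiently different sizes. It leaves open whether they can be found close together, and whether such differences are typical or rare. We answer both questions.

\subsection{Main results}
For $k\ge1$ define the \emph{local ratio}
\[
q_k(\PP)=\inf\{r_v/r_w:\ v,w\in V\text{ are at graph distance at most }k\}.
\]
Then $q_1\ge q_2\ge\cdots\ge q$. A \emph{flower} is a disk together with its neighbors, so $q_2$ compares only disks of a common flower.

\begin{theorem}\label{thm:local}
Among nonuniform triangulated packings with $\inf_v r_v>0$, the maximum of $q_2$ is $s$. There is an absolute constant $q_*<s$ such that every such packing with $q_2(\PP)\ge q_*$ is similar to packing~53.
\end{theorem}

The same conclusion follows for every $q_k$ with $k\ge2$, and for $q$. We prove a more precise statement.

\begin{theorem}\label{thm:structure}
There is an absolute constant $\eta>0$ with the following property. Let $\PP$ be a nonuniform triangulated packing with $\inf_v r_v>0$ and $q_2(\PP)\ge0.651$. Suppose that $r_A\ge s\exp(-\eta)\,r_v$ whenever a disk $A$ of degree five touches a disk $v$ of degree seven. Then $\PP$ is similar to packing~53.
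\end{theorem}

We do not evaluate $\eta$ or $q_*$, so we recover Zhang's optimality and uniqueness theorem but not his numerical cutoff. The distance two is best possible.

\begin{proposition}\label{prop:example}
There is a nonuniform doubly periodic triangulated packing with $q_1>0.653>s$.
\end{proposition}

Our second theorem replaces the extreme radii by averages. It has no hypothesis on the radii or the degrees. Say that a vertex has \emph{type} $S$, $M$, or $L$ if its degree is less than, equal to, or greater than six. Its \emph{word} is the cyclic sequence of the types of its neighbors, up to reversal. Adapting the terminology of~\cite{zhang}, we call a vertex \emph{ideal} if its word is one of the three words of packing~53,
\begin{equation}\label{eq:words}
\word{LLMLM},\qquad\word{LMLSLS},\qquad\word{SLSMSMM},
\end{equation}
and \emph{passive} if its word is $\word{MMMMMM}$. All other vertices are \emph{irregular}.

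\begin{theorem}\label{thm:mean}
Let $\PP$ be a triangulated packing invariant under a lattice $\Lambda$ of rank two. Put $N=\frac12\sum_{v\in V/\Lambda}|d(v)-6|$, and let $I$ be the number of irregular vertices in $V/\Lambda$. Then
\begin{equation}\label{eq:mean}
\prod_{v\in V/\Lambda}r_v^{\,6-d(v)}\le s^N\exp(-I/50000).
\end{equation}
The product equals $s^N$ if and only if $\PP$ is the hexagonal packing or is similar to packing~53.
\end{theorem}

By Euler's formula, the positive exponents in \eqref{eq:mean} sum to $N$ and the negative ones to $-N$. For $N>0$, the $N$th root of the product is therefore the quotient of the weighted geometric means of the $S$ radii and the $L$ radii. The last factor gives stability: if this quotient is at least $s\exp(-\eps)$, then $I\le50000\,\eps N$.

\subsection{Method of proof}
The sum $\sum_v(d(v)-6)\log r_v$ can be rewritten as a sum, over all angles of the triangulation, of one strictly convex function of the angle. We bound it below by tangent lines at the angles of packing~53. What remains is a count of triangles, controlled by the oddness of a seven-cycle. Section~\ref{sec:angle} carries this out and yields Theorem~\ref{thm:mean}. Convex minimization in terms of angles is familiar from Colin de Verdi\`ere's variational principle~\cite{cdv}, although our function is different.

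For Theorem~\ref{thm:structure} we also need an upper bound for the same sum. Section~\ref{sec:local} shows that the $S$ vertices can be matched fractionally into adjacent $L$ vertices, so that only ratios of tangent disks enter. Section~\ref{sec:global} sums the resulting inequalities over the plane with slowly varying weights.

From~\cite{zhang} we take the idea of comparing with the radii of packing~53 on a recurrent graph, and the identification of a triangulation from the words \eqref{eq:words}. We use none of its computer-assisted results. The numerical work below consists of evaluations of elementary functions at explicit points and can be checked on a calculator.

\section{Definitions and the reference packing}\label{sec:def}
A \emph{corner} is a pair $(v,f)$, where $v$ is a vertex of a face $f$. Let $\theta_{vf}$ be its angle and put $x_{vf}=\theta_{vf}-\pi/3$. For $f=vww'$,
\begin{equation}\label{eq:half}
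\sin^2\frac{\theta_{vf}}2=\frac{r_w}{r_v+r_w}\cdot\frac{r_{w'}}{r_v+r_{w'}},
\end{equation}
so the angle increases strictly with $r_w/r_v$ and $r_{w'}/r_v$. A function on corners has \emph{face sums} and \emph{vertex sums}, and is \emph{null} if all of them vanish. The function $x$ has face sums $0$ and vertex sums $(6-d(v))\pi/3$. Define
\[
\ell(\theta)=\log\Bigl(\sqrt3\tan\frac\theta2\Bigr)=\int_{\pi/3}^\theta\frac{dt}{\sin t}.
\]
Since $r_v\tan(\theta_{vf}/2)$ is the inradius of $f$,
\begin{equation}\label{eq:inradius}
\log r_v+\ell(\theta_{vf})\quad\text{has the same value at the three corners of }f.
\end{equation}

Let $\rho_v$ be $s$, $r$, or $1$ according as $v$ has type $S$, $M$, or $L$, and put $h_v=\log(r_v/\rho_v)$. The quantities $\theta^*$ and $x^*$ are defined from $\rho$ in the same way as $\theta$ and $x$. Faces of types $SLL$, $SLM$, and $LMM$ are \emph{reference faces}; Table~\ref{tab} lists their angles. A face is \emph{standard} if it is a reference face or has type $MMM$. The angles $\theta^*$ sum to $2\pi$ at each ideal or passive vertex.

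\begin{table}[ht]
\centering
\caption{Corners of the reference faces, rounded to six decimals. The last column is used in Section~\ref{sec:angle}.}\label{tab}
\begin{tabular}{ccrcc}
\toprule
Face&Corner&$x^*$&$\sin\theta^*$&$\nu^{a,b}$\\\midrule
$SLL$&$S$&$0.254031$&$0.963886$&$-2a$\\
&$L$&$-0.127015$&$0.795712$&$a$\\
$SLM$&$S$&$0.198292$&$0.947553$&$a/2$\\
&$M$&$-0.025706$&$0.852888$&$-b/2$\\
&$L$&$-0.172586$&$0.767295$&$(b-a)/2$\\
$LMM$&$M$&$0.051412$&$0.890576$&$b$\\
&$L$&$-0.102824$&$0.810130$&$-2b$\\\bottomrule
\end{tabular}
\end{table}

We use three known results.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item A triangulation of the plane whose vertices are all ideal is isomorphic to that of packing~53 \textup{\cite[Proposition~6.5]{zhang}}.
\item Triangulated packings of the plane with isomorphic triangulations are similar \textup{\cite{schramm}}.
\item The graph of a triangulated packing of the plane with bounded degrees is recurrent \textup{\cite{hs}}. Equivalently \textup{\cite{lp}}, there are finitely supported functions $\varphi$ on $V$, equal to $1$ at a prescribed vertex, with $\sum_{v\sim w}(\varphi_v-\varphi_w)^2$ arbitrarily small.
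\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:identify}
A triangulated packing without irregular vertices is hexagonal or similar to packing~53.
\end{corollary}
\begin{proof}
All faces at a passive vertex have type $MMM$, and no face at an ideal vertex does. Hence ideal and passive vertices are never adjacent, and only one of the two kinds occurs. If all vertices are passive, the triangulation is the regular one. Now apply Proposition~\ref{prop:known}(i) and~(ii).
\end{proof}

\section{An inequality for the angles}\label{sec:angle}
In this section $\PP$ is an arbitrary triangulated packing.

\subsection{Null corner functions}
For real $a,b$, let $\nu^{a,b}$ be the corner function given by Table~\ref{tab} on reference faces and by zero elsewhere. An ideal $S$ lies in one $SLL$ face and four $SLM$ faces. An ideal $M$ lies in four $SLM$ faces and two $LMM$ faces. An ideal $L$ lies in two $SLL$ faces, four $SLM$ faces, and one $LMM$ face. It follows that the $\nu^{a,b}$ are exactly the corner functions that depend only on the types, are supported on reference faces, have zero face sums, and have zero vertex sums at the three ideal words. They can be made null by a change near the irregular vertices.

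\begin{lemma}\label{lem:null}
Let $\sigma=\max(|a|,|b|)$. There is a null corner function $n^{a,b}$, invariant under the symmetries of $\PP$ and bounded by $4\sigma$, with the following properties.
\begin{enumerate}
\item It is a sum of null functions, called pieces. Each piece is bounded by $\sigma$ and supported on at most eight reference faces within distance four of one another. Each face is used by at most four pieces.
\item The amounts $\sum_{v\in f}(\nu^{a,b}_{vf}-n^{a,b}_{vf})^2$ can be distributed among irregular vertices within distance three of $f$, so that an irregular $M$ receives at most $40.5\sigma^2$ and any other irregular vertex $z$ at most $12d(z)\sigma^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Encode a corner function $c$ by the linear forms $\sum_{v\in f}c_{vf}\xi_v$ in indeterminates $\xi_v$. Denote vertices of types $S,M,L$ by $A,m,v$. On each reference face, $\nu^{a,b}$ consists of two \emph{terms}:
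\begin{align*}
SLL:&\quad a(\xi_v-\xi_A)+a(\xi_{v'}-\xi_A),\\
SLM:&\quad-\tfrac a2(\xi_v-\xi_A)+\tfrac b2(\xi_v-\xi_m),\\
LMM:&\quad-b(\xi_v-\xi_m)-b(\xi_v-\xi_{m'}).
\end{align*}
Whenever the $L$ vertex in a term of an $SLL$ or $LMM$ face is ideal, move that term to the other face containing its edge. That face has type $SLM$. Afterwards each $SLM$ face carries a term $\pm\frac a2(\xi_v-\xi_A)$, which we say is \emph{owned} by $m$, and a term $\pm\frac b2(\xi_v-\xi_m)$, owned by $A$. If $v$ is ideal, with cyclic neighbors $v',A_1,m_1,A_2,m_2,m_3,A_3$, then the sign is $+$ on the edges $vA_1,vA_3,vm_1$ and $-$ on $vA_2,vm_2,vm_3$.

The \emph{partner} of an ideal $M$ is its $M$ neighbor. The partner of an ideal $S$ is the vertex opposite to it across the $LL$ edge of its flower. Suppose that two partners and all their neighbors are ideal. The eight terms they own lie on the edges of a closed walk around the pair, and the signs alternate along this walk. At the $L$ vertices this follows from the list above. At an $S$ vertex of the walk, exactly one of its two edges lies in an $SLL$ face. At an $M$ vertex, exactly one lies in an $LMM$ face. So the eight terms sum to zero, and we delete them.

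Each move or deletion subtracts a null function. Let $n^{a,b}$ be the sum of these functions. Then (i) holds, and $\nu^{a,b}-n^{a,b}$ consists of the surviving terms. In (ii), a surviving term costs at most one unit of size $\frac34\sigma^2$ on an $SLM$ face, and at most four units on any other face. Every surviving term falls into one of the following classes for some irregular vertex $z$, of degree $d$.
\begin{itemize}
\item It is owned by an ideal neighbor of $z$, or by the ideal partner of such a neighbor. These cost at most $8d$ units.
\item It is owned by $z$, of type $S$ or $M$. These cost at most $d$ units.
\item It is owned by an ideal $S$ whose partner is $z$, of type $S$. These cost at most $4d$ units.
\item It lies on an $SLL$ or $LMM$ face and its $L$ vertex is $z$. These cost at most $8d$ units.
\end{itemize}
An $M$ thus receives at most $54$ units, and any other vertex at most $16d$ units.
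\end{proof}

\subsection{The face and vertex inequalities}
We choose $a,b$ and numbers $g_S,g_M,g_L$ so that, writing $g_v$ for the number attached to the type of $v$,
\begin{equation}\label{eq:stationary}
\frac{x^*_{vf}-\nu^{a,b}_{vf}}{\sin\theta^*_{vf}}-g_v
\quad\text{is constant on each reference face }f.
\end{equation}
With rounded coefficients, these conditions read
\begin{align*}
g_S-g_L&=0.42317+3.3317a=0.43419-1.1793a+0.6516b,\\
g_M-g_L&=0.18465-3.5916b=0.19479-0.6516a+1.2379b.
\end{align*}
The system is nonsingular, and we take its exact solution. Numerically,
\[
a\approx0.00218,\quad b\approx-0.00180,\quad g_S-g_L\approx0.43044,\quad g_M-g_L\approx0.19113.
\]
From now on $\nu$ and $n$ refer to these parameters, for which $\sigma<0.0022$.

The face sums of $g_vx^*_{vf}$ on $SLL$, $SLM$, and $LMM$ faces are approximately $0.10935$, $0.08044$, and $0.01965$. Write them exactly as $p_S+2p_L$, $p_S+p_L$, and $p_L'$, so that
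\[
p_S\approx0.05153,\qquad p_L\approx0.02891,\qquad p'_L\approx0.01965.
\]
Let $p_{vf}$ be $p_S$ at every $S$ corner and $0$ at every $M$ corner. At an $L$ corner, let it be $p_L$ if the face has exactly one $S$ vertex, and $p'_L$ otherwise. One $SLL$ face, four $SLM$ faces, and one $LMM$ face contain precisely the corners of one ideal vertex of each type. Hence $5p_S+6p_L+p'_L=\frac\pi3(g_S-g_L)$. We can therefore fix the additive constant in $g$ by
\[
\tfrac\pi3g_S=5p_S,\qquad-\tfrac\pi3g_L=6p_L+p'_L.
\]
Define
\[
E_{vf}=p_{vf}-g_vx_{vf},\qquad Z_v=-\sum_{f\ni v}E_{vf},\qquad
R_f^2=\sum_{v\in f}\Bigl(\frac{\nu_{vf}-n_{vf}}{\sin\theta^*_{vf}}\Bigr)^2,\quad R_f\ge0.
\]
Finally, let $w_{vf}=(\theta_{vf}-\theta^*_{vf})^2$ on standard faces and $w_{vf}=0.003$ on all other faces. Put
\[
w_f=\sum_{v\in f}w_{vf},\qquad W_v=Z_v+\sum_{f\ni v}w_{vf}.
\]

\begin{proposition}\label{prop:face}
Every face $f$ satisfies
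\begin{equation}\label{eq:face}
\sum_{v\in f}\bigl[(n_{vf}-x_{vf})h_v+E_{vf}\bigr]\ge0.55\,w_f-0.625\,R_f^2.
\end{equation}
\end{proposition}
\begin{proof}
Let $f$ be standard, and omit the subscript $f$ at its corners. By \eqref{eq:inradius},
\[
\sum_v(n_v-x_v)h_v=\sum_vG_v(\theta_v),\qquad
G_v(\theta)=\bigl(\theta-\tfrac\pi3-n_v\bigr)\bigl(\ell(\theta)-\ell(\theta_v^*)\bigr).
\]
We have $G_v(\theta_v^*)=0$ and $G_v'(\theta^*_v)=(x_v^*-n_v)/\sin\theta_v^*$. The product $(\theta-\frac\pi3-n_v)\cos\theta$ is positive only for $\frac\pi3+n_v<\theta<\frac\pi2$, where it is at most $\frac14(\frac\pi6+|n_v|)^2<0.08$. Thus, on all of $(0,\pi)$,
\[
G_v''(\theta)=\frac2{\sin\theta}-\frac{(\theta-\frac\pi3-n_v)\cos\theta}{\sin^2\theta}\ge1.9.
\]
Apply Taylor's formula, \eqref{eq:stationary}, and $\sum_v(\theta_v-\theta^*_v)=0$. The left side of \eqref{eq:face} is at least
\[
\sum_v(p_v-g_vx_v^*)+0.95\,w_f-R_f\sqrt{w_f}.
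\]
The first sum is zero by the choice of $p$, and $R_f\sqrt{w_f}\le0.4\,w_f+0.625\,R_f^2$.

If $f$ is not standard, then $n=\nu=0$ on $f$. It suffices to show that the left side of \eqref{eq:face} is at least $0.01$. By \eqref{eq:inradius} it equals
\[
\sum_vp_v+\sum_v\bigl[x_v\ell(\theta_v)-\gamma_vx_v\bigr],\qquad\gamma_v=g_v-\log\rho_v.
\]
Here $0<\gamma_S-\gamma_M<0.4875$ and $0<\gamma_M-\gamma_L<0.3725$. We have $x\ell(\theta)\ge x^2$ always, and $x\ell(\theta)\ge1.15x^2$ when $x\le0$. Suppose that two vertices have one type and the third has another. Let $x$ be the value at the third, and let $\Gamma$ be the absolute difference of the two values of $\gamma$. The second sum is then at least $1.5x^2-\Gamma|x|\ge-\Gamma^2/6$. For $SSL$ it can be negative only if $x<0$, so it is at least $-\Gamma^2/6.6$. This gives the lower bounds
\[
\begin{array}{c|cccccc}
&SSS&LLL&SSM&SMM&LLM&SSL\\\hline
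\text{first sum}&0.154&0.058&0.103&0.0515&0.039&0.1226\\
\text{second sum}&0&0&-0.040&-0.040&-0.024&-0.1121
\end{array}
\]
and each column totals more than $0.01$.
\end{proof}

\begin{proposition}\label{prop:vertex}
We have $Z_v\ge0$ at every vertex and $W_z\ge0.00044$ at every irregular vertex $z$. The amounts $R_f^2$ can be distributed among irregular vertices within distance three of $f$, so that $z$ receives at most $0.8\,W_z$.
\end{proposition}
\begin{proof}
Let $d=d(v)$, so that $Z_v=\frac\pi3(6-d)g_v-\sum_fp_{vf}$. For $d\le5$ this is $6(5-d)p_S$, and for $d=6$ it is zero. For $d\ge8$ it is at least $0.193(d-6)-0.029d\ge0.019d$. For $d=7$, an even number of faces at $v$ have exactly one $S$ vertex. The number $k$ of other faces at $v$ is therefore odd, and $Z_v=(k-1)(p_L-p_L')\ge0$.

Let $z$ be irregular, of degree $d$. We claim that $W_z\ge0.00044$ if $d=6$, and $W_z\ge0.00016d$ otherwise. If $Z_z>0$, this follows from the formulas above. If $d\le7$ and $z$ lies on a nonstandard face, then $W_z\ge0.003$. There remains the case $5\le d\le7$ with $Z_z=0$ and all faces at $z$ standard. Put $\kappa=2\pi-\sum_f\theta^*_{zf}$. By Cauchy--Schwarz, $W_z\ge\kappa^2/d$.

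For $d=5$, the number of $SLL$ faces at $z$ is odd, and it is not one because $z$ is irregular. Table~\ref{tab} gives $|\kappa|>0.11$.

For $d=7$, exactly one face has type $LMM$. The word is then $\word{SLSLSMM}$ or $\word{SMSMSMM}$, and $|\kappa|>0.091$.

For $d=6$, let $z$ have $i$ neighbors of type $S$ and $j$ of type $L$. Each $S$ lies between two $L$'s, and no two $L$'s are consecutive. So $z$ lies in $2i$ faces of type $SLM$ and $2(j-i)$ of type $LMM$, and $|\kappa|=(0.05141\ldots)\,|3i-2j|$. This vanishes only for $(i,j)=(0,0)$ or $(2,3)$, which give the passive and the ideal word. Hence $W_z\ge0.05141^2/6>0.00044$, and the claim is proved.

Reference angles have sine above $0.76$. By Lemma~\ref{lem:null}(ii), an irregular $M$ receives at most $40.5\sigma^2/0.76^2<0.00035$, and any other irregular vertex at most $0.00011d$. Both amounts are below $0.8\,W_z$.
\end{proof}

\section{Local restrictions}\label{sec:local}
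In this section $q_2(\PP)\ge0.651$. By \eqref{eq:half}, every angle lies between $46^\circ$ and $75^\circ$, so all degrees are $5$, $6$, or $7$. Put $X=0.651^{-1/2}=1.23939\ldots$ and $\delta=X-1$. Given a unit $\lambda>0$, the \emph{depth} of a vertex is
\[
\bar v=\frac{\sqrt{\lambda/r_v}-1}{\delta}.
\]
Depths increase with $\lambda$. Within distance two of a vertex of depth $1$, all depths are nonnegative. Within distance two of a vertex of depth $0$, all depths lie in $[-1,1]$. The following linear inequalities are proved in Appendix~\ref{app:flower}.

\begin{lemma}\label{lem:flower}
\begin{enumerate}
\item If an $S$ has depth $1-\alpha\le1$, any $k$ of its neighbors have total depth at most $0.82-0.8k\alpha$.
\item The neighbors of an $L$ of depth $0$ have total depth at least $4.15$.
\item If $d(v)\ge6$ and all depths in its flower lie in $[-1,1]$, any six neighbors of $v$ have total depth at least $6\bar v-0.05$.
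\item Let $v$ be an $M$ with cyclic neighbors $A,c,u,e,u',c'$. Suppose that all depths in its flower are nonnegative, $\bar A=1$, and $\bar v,\bar c,\bar c'\le1$. Then
\[
6\bar v\ge0.92+0.86(\bar c+\bar c')+0.99\bigl(\min(\bar u,1)+\min(\bar u',1)\bigr).
\]
\end{enumerate}
\end{lemma}

Two $S$ vertices cannot be adjacent: giving the larger disk depth $1$ would contradict (i).

\begin{lemma}\label{lem:L}
Let $v$ be an $L$ of depth $0$ with cyclic neighbors $A,c,u,e,e',u',c'$.
\begin{enumerate}
\item We have $\bar c+\bar u+\bar u'+\bar c'\ge1.45$.
\item If $e$ or $e'$ is an $S$, then $\bar c+\bar c'\ge0.33$. Otherwise $\bar c+\bar c'+\frac76\bar u\ge0.8$.
\item If $u$ is an $S$, then $\bar u+\bar u'+\bar c'\ge1.33$ and $3.4\bar u+\bar c'\ge3.03$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that consecutive neighbors $y,y'$ of $v$ have total depth at most $1.7$. If neither is an $S$, Lemma~\ref{lem:flower}(iii) gives $6\bar y\le\bar y'+4.05$ and the symmetric inequality, so both depths are at most $0.81$. If $y$ is an $S$, let $t$ be opposite $v$ across $yy'$. Then $\bar y'+\bar t\le0.82$ and $6\bar y'\le\bar t+4.05$, whence $\bar y'<0.7$.

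By Lemma~\ref{lem:flower}(ii),
\begin{equation}\label{eq:six}
\bar c+\bar u+\bar e+\bar e'+\bar u'+\bar c'\ge3.15,
\end{equation}
and (i) follows. If $e$ or $e'$ is an $S$, then $u,e,e',u'$ have total depth at most $2.82$. Otherwise $6\bar e\le\bar u+0.81+3.05$ and $\bar e'+\bar u'\le1.7$. With \eqref{eq:six}, this proves (ii). If $u$ is an $S$, Lemma~\ref{lem:flower}(i) applied to its neighbors $c,v,e$ gives $\bar c+\bar e\le0.82-2.4(1-\bar u)\le0.82$. Insert this in \eqref{eq:six}, together with $\bar e'\le1$ or $\bar e'+\bar u'\le1.7$, to obtain (iii).
\end{proof}

\begin{proposition}\label{prop:match}
Every $S$ has at least two $L$ neighbors. If it has exactly two, each of them has at most two $S$ neighbors.
\end{proposition}
\begin{proof}
Let $A$ be an $S$, and choose the unit so that $\bar A=1$. Let its cyclic neighbors $v_0,\dots,v_4$ have depths $z_i\ge0$; then $\sum z_i\le0.82$. Let $u_i$ be opposite $A$ across $v_iv_{i+1}$, and put $y_i=\min(\bar u_i,1)\ge0$. If $v_i$ is an $M$, then
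\begin{equation}\label{eq:M}
6z_i\ge0.92+0.86(z_{i-1}+z_{i+1})+0.99(y_{i-1}+y_i).
\end{equation}
In particular, two consecutive $M$'s have total depth at least $1.84/5.14>0.357$. If $v_i$ is an $L$, the unit giving it depth $0$ is at most the present one. Lemma~\ref{lem:L} therefore remains valid at $v_i$ with the $z$'s and $y$'s in place of the depths occurring there.

If no $v_i$ is an $L$, summing \eqref{eq:M} gives $4.28\sum z_i\ge4.6$, which is false. If only $v_0$ is an $L$, then \eqref{eq:M} and Lemma~\ref{lem:L}(i) give $6.99(z_1+z_4)\ge3.2755$. Thus $\sum z_i>0.468+0.357$, again a contradiction.

Now suppose that there are exactly two $L$'s, one of which has three $S$ neighbors. In the notation of Lemma~\ref{lem:L}, its $S$ neighbors other than $A$ are $\{u,e'\}$, $\{u,u'\}$, or $\{e,u'\}$.

\emph{Case 1: the $L$'s are $v_0$ and $v_2$, and $v_2$ has three $S$ neighbors.} Put $Y=z_3+z_4$, so $Y>0.357$ and $z_1<0.463$. By \eqref{eq:M},
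\begin{equation}\label{eq:case}
6z_1\ge0.92+0.99(y_0+y_1),\qquad5.14Y\ge1.84+0.99(y_2+y_4).
\end{equation}
Lemma~\ref{lem:L}(i) at $v_0$ and $v_2$ now gives $7.98z_1+6.13Y\ge5.631$. Since $z_1+Y\le0.82$, we get $Y<0.494$.

One of $u_1,u_2$ is an $S$. If $u_2$ is, Lemma~\ref{lem:L}(iii) gives $y_2\ge(3.03-z_1)/3.4>0.75$, and \eqref{eq:case} gives $Y>0.5$, a contradiction. If $u_1$ is, use $y_1+y_2+z_3\ge1.33$ at $v_2$ instead of Lemma~\ref{lem:L}(i). This yields $6.99z_1+6.13Y>5.51$, whereas the left side is at most $6.99\cdot0.82-0.86\cdot0.357<5.43$.

\emph{Case 2: the $L$'s are $v_4$ and $v_0$, and $v_0$ has three $S$ neighbors.} We have
\begin{equation}\label{eq:middle}
6z_2-0.86(z_1+z_3)\ge0.92.
\end{equation}
Combining Lemma~\ref{lem:L}(ii),(iii) with \eqref{eq:M} gives one of (a), (b) at $v_0$, and one of (c), (d) at $v_4$:
\begin{align*}
\text{(a)}\ \ z_1+z_4&\ge0.33,&\text{(b)}\ \ &6z_1+0.3z_4-0.86z_2\ge1.8,\\
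\text{(c)}\ \ z_3+z_0&\ge0.33,&\text{(d)}\ \ &6.84z_3+0.84z_0-0.86(z_2+z_4)\ge1.592.
\end{align*}
Both (a) and (b) imply $z_1+z_4\ge0.3$. Also $z_1,z_3>0.153$ by \eqref{eq:M}, so $z_2>0.197$. This rules out (c). Add \eqref{eq:middle}, (a), (d) with multipliers $0.19$, $1.145$, $0.17$, or add \eqref{eq:middle}, (b), (d) with multipliers $0.218$, $0.197$, $0.173$. In either sum every $z_i$ has coefficient at most $1$, and the right side exceeds $0.823$. This contradicts $\sum z_i\le0.82$.
\end{proof}

\section{Comparison on the whole plane}\label{sec:global}
\subsection{Excluding irregular vertices}
\begin{proposition}\label{prop:global}
If $\eta>0$ is a sufficiently small absolute constant, a packing satisfying the hypotheses of Theorem~\ref{thm:structure} has no irregular vertex.
\end{proposition}
\begin{proof}
Suppose that there is an irregular vertex. The constants $c,C>0$ and those in $O(\cdot)$ are absolute. The constants $C_\eps$ may also depend on a parameter $\eps\in(0,1)$ chosen below. Degrees are at most seven, $h$ changes by less than $1$ along each edge, and $h$ is bounded below.

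\emph{Step 1: the matching.} Let $k(A)$ be the number of $L$ neighbors of an $S$ vertex $A$. An $L$ has at most three $S$ neighbors, so Proposition~\ref{prop:match} gives $\sum_{A\sim v}1/k(A)\le1$ at every $L$ vertex $v$. Define a corner function $\mu$ as follows: each $SL$ edge $Av$ of a face $f$ contributes $\pi/(6k(A))$ to $\mu_{Af}$ and its negative to $\mu_{vf}$. Put $J=n-x+\mu$. Its face sums vanish and its vertex sums are nonnegative.

By hypothesis $h_A-h_v\ge-\eta$ on each $SL$ edge, so $h_A-h_v\ge|h_A-h_v|-2\eta$. Proposition~\ref{prop:face} therefore gives
\begin{equation}\label{eq:faceJ}
\sum_{v\in f}(J_{vf}h_v+E_{vf})\ge0.55\,w_f-0.625\,R_f^2+\sum_{Av\subset f}\bigl(0.1|h_A-h_v|-\eta\bigr),
\end{equation}
where the last sum runs over the $SL$ edges of $f$.

Call a face \emph{far} if no irregular vertex lies within distance ten of it. The vertices within that distance are then all ideal or all passive. Let $\beta_f$ be the oscillation of $h$ on $f$ if $f$ is far, and $1$ otherwise. Put $B_f=\beta_f^2$ on far passive faces and $B_f=\beta_f$ on all other faces. Thus $\beta_f^2\le B_f$. On far faces $w_f$ is comparable to $\beta_f^2$, by \eqref{eq:half} and \eqref{eq:inradius}.

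On far faces, $n=\nu$ and $k(A)=3$. Hence $J$ and $E$ differ there by $O(\beta_f)$ from the values they take at corners of the same types in packing~53 or in the hexagonal packing. Those values form two functions of the form $\nu^{a',b'}$. Lemma~\ref{lem:null} supplies null functions $n'$ and $n''$ such that, on every face,
\begin{equation}\label{eq:small}
J-n'=O(\beta_f),\qquad E-n''=O(\beta_f).
\end{equation}

\emph{Step 2: the weighted sum.} Let $D(v)$ be the distance from $v$ to the nearest vertex that is not ideal. For a finitely supported function $\varphi$ on $V$, put
\[
\omega_v=\exp\bigl(-\eps h_v-\eps^2D(v)\bigr),\qquad\chi_v=\varphi_v^2\,\omega_v.
\]
The function $\omega$ is bounded above. Choose a vertex $o=o(f)$ in each face, and define
\[
\mathcal B=\sum_f\chi_oB_f,\qquad\mathcal D=(\sup\omega)\sum_{v\sim w}(\varphi_v-\varphi_w)^2.
\]
Call an error \emph{admissible} if it is at most $C\eps\mathcal B+C_\eps\mathcal D$ in absolute value. For $v,w$ at distance at most twenty,
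\begin{equation}\label{eq:move}
|\chi_v-\chi_w|\le C\eps\chi_v+C_\eps(\sup\omega)(\varphi_v-\varphi_w)^2.
\end{equation}
So if each face $f$ carries a term of size $O(B_f)$, replacing its weight $\chi_o$ by the weight of a nearby vertex causes an admissible total error.

The vertex sums of $J$, $E$, $n'$, and $n''$ show that
\begin{equation}\label{eq:sum}
\sum_f\sum_{v\in f}\chi_v\bigl[-\eps^{-1}(J-n')_{vf}+(E-n'')_{vf}\bigr]\le-\sum_v\chi_vZ_v.
\end{equation}
Since $J-n'$ has zero face sums, its coefficient $\chi_v$ may be replaced by
\[
\chi_v-\chi_o=\varphi_o^2(\omega_v-\omega_o)+\omega_v(\varphi_v^2-\varphi_o^2).
\]
The second summand gives an admissible error, by \eqref{eq:small} and
\[
\eps^{-1}\beta_f|\varphi_v^2-\varphi_o^2|\le\eps\beta_f^2\varphi_o^2+C_\eps(\varphi_v-\varphi_o)^2.
\]
For the first summand, use
\[
-\eps^{-1}(\omega_v-\omega_o)=\omega_o\bigl[h_v-h_o+O(\eps\beta_f^2+\eps|D(v)-D(o)|)\bigr].
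\]
The remainder also gives an admissible error, because $D=0$ on far passive faces. The same estimates allow us to replace $\chi_v$ by $\chi_o$ in front of $E-n''$. As $n''$ has zero face sums, the left side of \eqref{eq:sum} equals, up to an admissible error,
\[
\sum_f\chi_o\sum_{v\in f}(J_{vf}h_v+E_{vf})-\sum_f\chi_o\sum_{v\in f}n'_{vf}h_v.
\]
The last sum is itself admissible. Indeed, a piece of $n'$ contributes $O(\beta_f)=O(B_f)$ on each reference face supporting it. By \eqref{eq:move} we may give these faces a common weight, and then the contributions cancel because the piece is null.

Now insert \eqref{eq:faceJ}. Using \eqref{eq:move}, move each $w_{vf}$ to $v$ and distribute $R_f^2$ as in Proposition~\ref{prop:vertex}. Since $0.55-0.625\cdot0.8=0.05$, we obtain
\begin{equation}\label{eq:almost}
0.05\sum_v\chi_vW_v+0.1\sum_f\chi_o\sum_{Av\subset f}|h_A-h_v|
\le C\eps\mathcal B+C_\eps\mathcal D+C\eta\sum_{d(A)=5}\chi_A.
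\end{equation}

The left side is at least $c\mathcal B-C_\eps\mathcal D$. A face that is not far lies near an irregular vertex $z$, where $W_z\ge0.00044$. On a far passive face, $w_f\ge cB_f$. It remains to consider a far ideal face. At an ideal $M$, both the actual radii and $\rho$ have angle sum $2\pi$. By the monotonicity in \eqref{eq:half}, $h$ cannot attain its maximum or minimum over that flower at the center unless it is constant on the flower. So the values of $h$ at two $M$ partners lie between its extreme values on the closed walk of eight $SL$ edges around them. Hence $B_f$ is at most a sum of $|h_A-h_v|$ over nearby $SL$ edges, as required.

Fix $\eps$ so small that the term $C\eps\mathcal B$ in \eqref{eq:almost} is absorbed. Then
\begin{equation}\label{eq:B}
\mathcal B\le C_\eps\mathcal D+C\eta\sum_{d(A)=5}\chi_A.
\end{equation}

\emph{Step 3: the term containing $\eta$.} We show that
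\begin{equation}\label{eq:hardy}
\sum_{v\text{ not passive}}\chi_v\le C_\eps(\mathcal B+\mathcal D).
\end{equation}
Let $N_R=O(R^2)$ be the largest size of a graph ball of radius $R$ in packing~53. Choose $R$ with $N_R\exp(-\eps^2R/2)\le\frac14$. There is $R'$, depending only on $R$, such that the ball of radius $R$ about any vertex with $D\ge R'$ has at most $N_R$ vertices. Otherwise a limit of counterexamples would be a triangulated surface with only ideal vertices and a ball that is too large. The radii $\rho$ give this surface a complete flat metric. Its universal cover is thus a plane, triangulated as packing~53 by Proposition~\ref{prop:known}(i), which is a contradiction.

Consider first the nonpassive vertices with $D\le R+R'$. Each lies within that distance of an irregular vertex, since ideal and passive vertices are not adjacent. Their total weight is at most $C_\eps(\mathcal B+\mathcal D)$.

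From any other ideal vertex $v$, take $R$ steps along a shortest path toward the nearest nonideal vertex, arriving at $v'$. If $h$ changes by more than $\eps/2$ at some step, then $v$ lies within distance $R$ of a face with $B_f>\eps/2$. Such vertices also have total weight at most $C_\eps(\mathcal B+\mathcal D)$. In the remaining case $\omega_v\le\exp(-\eps^2R/2)\,\omega_{v'}$, so
\[
\chi_v\le2\exp(-\eps^2R/2)\,\chi_{v'}+2(\sup\omega)(\varphi_v-\varphi_{v'})^2.
\]
Each $v'$ is ideal and arises from at most $N_R$ vertices $v$. These vertices therefore contribute at most half the left side of \eqref{eq:hardy}, plus $C_\eps\mathcal D$. This proves \eqref{eq:hardy}.

Choose $\eta$ small in terms of $\eps$. Then \eqref{eq:B} and \eqref{eq:hardy} give $\mathcal B\le C_\eps\mathcal D$ for every $\varphi$. Take $\varphi=1$ at $o(f)$ for a fixed face $f$ containing an irregular vertex. Then $\mathcal B\ge\omega_{o(f)}>0$, while $\mathcal D$ can be arbitrarily small by Proposition~\ref{prop:known}(iii). This is a contradiction.
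\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorems~\ref{thm:local} and~\ref{thm:structure}]
Theorem~\ref{thm:structure} follows from Proposition~\ref{prop:global} and Corollary~\ref{cor:identify}. For Theorem~\ref{thm:local}, take $q_*=\max(0.651,\,s\exp(-\eta))$, and note that packing~53 has $q_2=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Sum \eqref{eq:face} over the faces modulo $\Lambda$ and regroup by vertices. Since $n$ is null,
\[
\frac\pi3\sum_v(d(v)-6)h_v\ge\sum_vZ_v+0.55\sum_fw_f-0.625\sum_fR_f^2.
\]
By Proposition~\ref{prop:vertex}, the right side is at least $0.05\sum_vW_v\ge0.000022\,I$. On the left,
\[
\sum_v(d(v)-6)h_v=N\log s-\sum_v(6-d(v))\log r_v.
\]
This proves \eqref{eq:mean}. If the product equals $s^N$, then $I=0$ and Corollary~\ref{cor:identify} applies. Both packings named there give equality.
\end{proof}

\section{Further questions}
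Our argument gives a gap below $s$ but no useful estimate of its size. It does not identify the next value of the local ratio.

\begin{problem}
Find the supremum of $q_2$ over nonuniform triangulated packings with $\inf_vr_v>0$ that are not similar to packing~53.
\end{problem}

By Theorem~\ref{thm:local} and Proposition~\ref{prop:example}, flowers detect the constant $s$ and single faces do not. One natural scale lies between them.

\begin{problem}
Does Theorem~\ref{thm:local} remain true if one compares only the four disks of each pair of faces sharing an edge?
\end{problem}

\appendix
\section{The flower inequalities}\label{app:flower}
We prove Lemma~\ref{lem:flower}. The use of convexity to obtain linear inequalities in a flower follows B\'ar\'any, F\"uredi, and Pach~\cite{bfp}; we work with square roots of curvatures.

Let $v$ be the center, with cyclic neighbors $v_1,\dots,v_d$, and put
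\[
t_i=\sqrt{r_v/r_{v_i}}=1+\frac{\delta(\bar v_i-\bar v)}{1+\delta\bar v}>0.8,\qquad
\psi(t)=\log\frac{1+t^2}2,\qquad F(\xi)=\arcsin\frac{\exp(-\xi)}2.
\]
By \eqref{eq:half},
\begin{equation}\label{eq:F}
\sum_iF\Bigl(\frac{\psi(t_i)+\psi(t_{i+1})}2\Bigr)=\pi.
\end{equation}
We have $F'=-\tan F$, and $F''$ is positive and decreasing. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_i\psi(t_i)\ge-d\log\bigl(2\sin(\pi/d)\bigr).
\end{equation}
We also use $\psi'(t)=1-(t-1)^2/(1+t^2)$.

\emph{Part (i).} First take $\alpha=0$, so that the neighbors have nonnegative depths. If their sum exceeds $0.82$, decrease them until it equals $0.82$. This increases the left side of \eqref{eq:F} and makes every $t_i<1$. Since $\psi$ is convex on $[0,1]$, that side is at most $\sum_iH((t_i+t_{i+1})/2)$, where $H(t)=\arcsin(1/(1+t^2))$. The function $H$ is convex, because $H'(t)=-2/((1+t^2)\sqrt{2+t^2})$. So the sum is largest when one neighbor carries all the depth. Its value there is
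\[
3H(1/X)+2H\bigl((1+0.41\delta)/X\bigr)\approx179.976^\circ,
\]
which contradicts \eqref{eq:F}. Changing the unit so that the center has depth $1-\alpha$ replaces a depth $z\ge0$ by $z-\alpha(1+\delta z)/X\le z-0.8\alpha$. This proves (i).

\emph{Parts (ii) and (iii).} Let $d=7$ and $t_0=\sqrt{\csc(\pi/7)-1}=1.14226\ldots$. The tangent to $\psi$ at $t_0$ lies above $\psi$ on $[0.8,\infty)$. Indeed, $\psi'>\psi'(t_0)$ exactly on $(1/t_0,t_0)$, and at $0.8$ the tangent exceeds $-0.1975$ while $\psi<-0.1984$. Hence \eqref{eq:jensen} gives $\sum t_i\ge7t_0$, and
\[
\sum_i(\bar v_i-\bar v)\ge4.15(1+\delta\bar v).
\]
This proves (ii). It also proves (iii) for $d=7$, since the right side exceeds $3$ and the omitted summand is at most $2$. For $d=6$, use $\psi(t)\le t-1+0.0016$ on $[0.8,\infty)$. Then \eqref{eq:jensen} gives $\sum_i(\bar v_i-\bar v)\ge-0.0096X/\delta>-0.05$.

\emph{Part (iv).} Let $(z_i)=(1,\bar c,\min(\bar u,1),0,\min(\bar u',1),\bar c')$ and $\tau=\delta/(1+\delta\bar v)<0.24$. The function $\psi$ is increasing and satisfies $\psi(t)\ge t-1-\max(t-1,0)^3/6$. Therefore
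\[
\psi(t_i)\ge\tau(0.99z_i-\bar v)>-0.2.
\]
For $\xi\ge-0.2$ we have $F(\xi)\le\pi/6-\xi/\sqrt3+0.45\xi^2$. As $F''$ is decreasing, it suffices to check this at $-0.2$, where the required coefficient is $0.4469\ldots$. Put
\[
\Delta=0.99\sum_iz_i-6\bar v,\qquad
Q=\sum_i\Bigl(\frac{z_i+z_{i+1}}2-\frac16\sum_jz_j\Bigr)^2.
\]
Substitution in \eqref{eq:F} gives $\Delta\le0.188(Q+\Delta^2/6)$.

The function $Q$ is convex. At the indicator of a set of $k$ vertices spanning $j$ edges of the hexagon, it equals $(k+j)/2-k^2/6$. This is at most $1$, and at most $\frac13$ if $j=0$. Checking the vertices of the box in which $(z_i)$ varies, we obtain
\[
Q\le1,\qquad Q\le\tfrac13+\tfrac23(\bar c+\bar c').
\]
Since $\Delta\le6$, it follows first that $\Delta<0.24$ and then that $\Delta\le0.19Q$. Inserting the second bound for $Q$ proves (iv).

\section{Tangent pairs do not suffice}
\begin{proof}[Proof of Proposition~\ref{prop:example}]
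Label the corners of each cell of the regular hexagonal tiling cyclically by $1,\dots,6$, compatibly with translations. Insert two adjacent vertices in each cell. Join one to corners $1,2,3,4$ and the other to corners $4,5,6,1$. This is the triangulation of Fejes T\'oth's packing, with degrees five and seven. Give a face class $0$ if it has two $S$ vertices, class $2$ if it contains a side $23$ or $56$ of its cell, and class $1$ otherwise.

Insert a vertex in each face, called $M_i$ for a face of class $i$, and join it to the three corners. Replace each old edge by the edge joining the new vertices in its two faces. By the Koebe--Andreev--Thurston theorem on the torus (see~\cite{stephenson}), the resulting triangulation has a doubly periodic packing, unique up to similarity. By symmetry, its radius is constant on each of the five classes below. Normalize the $S$ radius to $1$. Formula \eqref{eq:half} gives the following angle sums for a trial assignment of radii.
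\[
\begin{array}{c|l|c|c}
\text{Class}&\text{Cyclic neighbors}&\text{Trial radius}&\text{Angle sum}\\\hline
S&M_0,M_1,M_2,M_1,M_0&1&\\
M_0&S,M_0,S,M_1,L,M_1&1.34&359.52^\circ\\
M_1&S,M_0,L,M_1,L,M_2&1.50&359.82^\circ\\
M_2&S,M_1,L,M_2,L,M_1&1.53&359.66^\circ\\
L&M_0,M_1,M_1,M_2,M_2,M_1,M_1&1.94&359.62^\circ
\end{array}
\]
Where the quotient of actual by trial radius is largest, the actual angle sum is at most the trial sum. The maximum is therefore attained at $S$, and every radius is at most its trial value.

If the trial radius of any one class $M_i$ is replaced by $1.27$, the angle sum at $S$ is less than $358^\circ$. Hence all $M$ radii exceed $1.27$. So does the $L$ radius, since a disk of degree seven is larger than at least one neighbor. No $S$ touches an $L$, and thus
\[
q_1\ge\min(1/1.53,\ 1.27/1.94)>0.653.\qedhere
\]
\end{proof}

\end{document}
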